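\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\gC}{\mathcal{C}}
\newcommand{\gU}{\mathcal{U}}
\newcommand{\gT}{\mathcal{T}}
\newcommand{\gY}{\mathcal{Y}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\hS}{\hat{\mathcal{S}}}
\newcommand{\hK}{\hat{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\FCP}{FCP}
\DeclareMathOperator{\FCR}{FCR}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}

\title{Selective Conformal Inference with False Coverage Proportion Control for Every Covariate-based Selection Rule}
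\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selective conformal inference reports prediction intervals only for the test units picked by a selection rule. Existing methods for general rules control the false coverage-statement rate. This is an average over all the selections that might have been made, and it allows complete failure on the selection at hand. We show that the realized false coverage proportion can be controlled with high probability after \emph{every} known rule based on the calibration and test covariates, with no symmetry, stability or structural condition. The reason is combinatorial: each rule has a \emph{twin} in the calibration set, and exchanging the selected units with their twin preserves the uniform law of the split. When $K$ of $m$ test units are selected and $n\le m$ calibration units are available, the resulting intervals match those of an oracle who sees the selected labels, up to an error of order $\{m\log(2em/K)/(nK)\}^{1/2}$ in the level. This rate is minimax for estimating the false coverage proportion, logarithm included, and a polynomial-time algorithm attains it up to logarithmic factors. For rules that may use the calibration labels without restriction, no such result holds, and the Benjamini--Yekutieli inflation can be unavoidable.
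\medskip

\noindent{\it Keywords}: Distribution-free; False coverage proportion; Minimax rate; Post-selection inference; Prediction intervals; Symmetrization.
\end{abstract}

\section{Introduction}

Prediction models are widely used to draw up shortlists, for instance of compounds to be synthesized or of applicants to be interviewed. Conformal inference \citep{vovk2005,lei2018} equips any such model with prediction intervals, but only the intervals of shortlisted units are acted upon. The shortlist need not be a simple ranking. It may come from a clustering algorithm, or from an optimization program with budget and diversity constraints, so that a change in one candidate alters the whole list.

Suppose that a model $\hat\mu$ has been fitted on a training set. We observe calibration data $Z_i=(X_i,Y_i)$ for $i\in\gC=\{1,\ldots,n\}$ and test covariates $X_j$ for $j\in\gU=\{n+1,\ldots,n+m\}$. A rule selects $\hS\subseteq\gU$, of size $\hK$, and an interval $\PI_j$ is reported for each $j\in\hS$. The false coverage proportion and the false coverage-statement rate are
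\[
\FCP=\frac{|\{j\in\hS:Y_j\notin\PI_j\}|}{\max(\hK,1)},\qquad \FCR=\E(\FCP).
\]
The adjustment of \citet{benjamini2005} lowers the miscoverage level from $\alpha$ to about $\alpha\hK/m$, which gives long intervals. \citet{bao2024} avoided this inflation for threshold and ranking rules by selecting calibration units in the same way as test units. \citet{jin2025} reached general rules by swapping one test unit at a time with a calibration unit.

These guarantees are averages over the shortlists that the rule could have produced, whereas the user receives only one. The bound $\FCR\le\alpha$ allows nearly all reported intervals to fail together with probability $\alpha$, and Section~\ref{sec:swap} shows that this does occur. One would rather have $\FCP\le\alpha$ with high probability, using intervals no longer than the selected units require. For a general rule this may look hopeless. The selected set is an arbitrary function of all covariates, it is observed once, and its labels are hidden. A rerun of the rule on the calibration set may select units of an entirely different kind.

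This paper shows that the stronger goal is attainable for every known rule that does not read the calibration labels. We construct weights $w_i$ from the covariates alone, such that the weighted calibration residuals reproduce the empirical distribution of the selected test residuals. We call the construction \emph{twin calibration}. For a fixed threshold, the weights are the indicators of the selected calibration set of \citet{bao2024}.

We make four contributions. Firstly, we prove a symmetrization inequality that holds after arbitrary covariate-based selection and has the same right-hand side as the classical inequality without selection. It gives finite-sample $\FCP$ control with near-oracle length. Secondly, we find the optimal accuracy for all selection sizes when $n\le m$. Relative to a fixed threshold, the worst rule costs a factor of order $\log^{1/2}(2em/\hK)$. Thirdly, we give a polynomial-time algorithm that loses only logarithmic factors. Finally, we treat rules that use the calibration labels. A label-dependent choice among finitely many rules has a logarithmic cost, while unrestricted use of the labels can force even $\FCR$-controlling methods back to the Benjamini--Yekutieli level.

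\section{Connections to existing works}

The closest works in selective conformal inference are \citet{bao2024} and \citet{jin2025}. The latter obtained selection-conditional coverage and $\FCR$ control for rules that are symmetric in the calibration units, and \citet{zheng2026} removed the symmetry. \citet{gazin2025} studied $\FCR$ control for informative sets. High-probability bounds on realized error proportions are available for a whole test batch and for the selections obtained by thresholding a score \citep{gazin2024,lee2024,song2026}. They rest on the joint law of conformal ranks, which a general rule does not preserve. Coverage conditional on all events of a given probability is essentially impossible without inflation, while restricted classes of events can be handled \citep{barber2021,gibbs2025}. We put no restriction on the class of sets that the rule can select. To our knowledge, $\FCP$ control with near-oracle length has not been obtained in this generality.

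\citet{chen2020} studied estimation of the mean of worst-case values over a target set, when the joint law of the sample and target sets is known. They computed nearly optimal linear estimators by semidefinite programming, and \citet{browncohen2021} did so by online optimization. \citet{chen2020} also asked which sampling laws permit vanishing error. Our results identify a broad class, with rates: the sample is uniformly random and the target is an arbitrary function of it. \citet{feldman2026} showed by a construction over a finite field that the probability of a data-dependent event need not be estimable. Our Theorem~\ref{thm:labels} is in the same spirit and uses the secret sharing of \citet{shamir1979}.

Several proofs build on classical ideas. Lemma~\ref{lem:twin} can be viewed as a coupling version of the contraction principle \citep{ledoux1991}. It also follows from Hall's theorem and the reverse Sauer inequality \citep{bollobas1995}, although we give a direct construction. Lemma~\ref{lem:sparse} adapts the counting of shattered sets in \citet{mendelson2003} and \citet{rudelson2006}. Algorithm~\ref{alg:poly} combines matrix multiplicative weights \citep{arora2016} with a column-sampling bound of the type in \citet{bach2013}.

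\section{Twin calibration}\label{sec:twin}

\subsection{Problem statement}

Write $N=n+m$, $h=\min(n,m)$, $X=(X_1,\ldots,X_N)$ and $R_i=|Y_i-\hat\mu(X_i)|$. We treat the training set as fixed and assume throughout that $Z=(Z_1,\ldots,Z_N)$ is exchangeable. A \emph{covariate-based rule} is any measurable map $\bS$ with $\hS=\bS(X)\subseteq\gU$. It may depend on the training set, on the order of its arguments, and on external randomness, on which we condition. We require only that $\bS$ be known, so that it can be evaluated on rearranged covariates.

The intervals $\hat\mu(X_j)\pm t$ have false coverage proportion $F(t)$, which we estimate by $\hat F(t)$:
\[
F(t)=\frac1{\hK}\sum_{j\in\hS}\Ind{R_j>t},\qquad
\hat F(t)=\frac{m}{n\hK}\sum_{i\in\gC}w_i\Ind{R_i>t}.
\]
An oracle who sees the selected labels would use the half-width $q^*(\alpha)=\inf\{t\ge0:F(t)\le\alpha\}$, where $\inf\emptyset=\infty$. Given a margin $\varepsilon$, we report
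\begin{equation}\label{eq:PI}
\PI_j=\hat\mu(X_j)\pm\hat q,\qquad \hat q=\inf\{t\ge0:\hat F(t)\le\alpha-\varepsilon\}.
\end{equation}
Both $F$ and $\hat F$ are right-continuous step functions, so finite infima are attained. Hence $\sup_t|F(t)-\hat F(t)|\le\varepsilon$ implies
\begin{equation}\label{eq:goal}
\FCP\le\alpha\quad\text{and}\quad q^*(\alpha)\le\hat q\le q^*(\alpha-2\varepsilon).
\end{equation}
Our goal is to make \eqref{eq:goal} hold with probability at least $1-\delta$ for a small $\varepsilon$. This also gives $\FCR\le\alpha+\delta$. When $\hK=0$, we regard \eqref{eq:goal} as true and set all estimation errors to zero.

\subsection{Calibration by single swaps}\label{sec:swap}

The basic method of \citet{jin2025} calibrates a selected unit $j$ on those $i\in\gC$ that would be selected if $i$ and $j$ were swapped. The following example shows that this does not control the $\FCP$.

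Let $\alpha=1/d$ for an integer $d\ge2$. Take independent units with $X_i=(B_i,W_i)$ uniform on $\{0,\ldots,d-1\}^2$, and let $R_i$ be $B_i$ plus an independent uniform variable on $(0,1)$. Select the test units with $B_j=H$, where $H=\sum_{j\in\gU}W_j \bmod d$. The reference set of a selected $j$ is $\{i\in\gC:B_i-W_i\equiv B_j-W_j \bmod d\}$, and within it the residuals are uniform on $(0,d)$. As $n,m\to\infty$, every half-width therefore tends to $d-1$. The $\FCP$ tends to one when $H=d-1$, which has probability $\alpha$, and to zero otherwise.

Conditioning on the selected index set would repair this particular example. However, it leaves an empty reference set for a rule whose output changes under every swap.

\subsection{Twin calibration for an arbitrary rule}

Let $\omega\in\{0,1\}^h$ assign $h$ units to the test set, coded as one, or to the calibration set, coded as zero. Let $\sigma(\omega)$ mark the selected test units. Inequalities between vectors are coordinatewise.

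\begin{lemma}\label{lem:twin}
For every map $\sigma:\{0,1\}^h\to\{0,1\}^h$ with $\sigma(\omega)\le\omega$, there is a map $\tau:\{0,1\}^h\to\{0,1\}^h$ with $\tau(\omega)\le1-\omega$ such that $\omega\mapsto\omega-\sigma(\omega)+\tau(\omega)$ is a bijection of $\{0,1\}^h$.
\end{lemma}

We call the calibration units marked by $\tau(\omega)$ the twin of the selection. Moving the selected units to the calibration set, and the twin to the test set, turns a uniform assignment into another uniform assignment. Thus the totals of any quantity over the selection and over its twin differ exactly as the totals over two uniformly random subsets do. These two subsets are dependent, but each total is concentrated.

Algorithm~\ref{alg:twin} creates a uniform assignment by random pairing. Given pairs $(a_k,b_k)$, we write $X^\omega$ for $X$ with the entries $a_k$ and $b_k$ exchanged whenever $\omega_k=1$. We define $Z^\omega$ likewise.

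\begin{algorithm}[ht]
\caption{Twin calibration}\label{alg:twin}
\begin{algorithmic}
\REQUIRE Calibration data, test covariates, rule $\bS$, level $\alpha$, margin $\varepsilon$.
\STATE STEP 1 (Pairing). Draw distinct $a_1,\ldots,a_h\in\gC$, distinct $b_1,\ldots,b_h\in\gU$, and $\zeta\in\{0,1\}^h$, uniformly and independently. Put $\tilde X=X^\zeta$.
\STATE STEP 2 (Selection). For all $\omega$ and $k$, set $\sigma_k(\omega)=\omega_k\Ind{b_k\in\bS(\tilde X^\omega)}$.
\STATE STEP 3 (Weighting). Obtain $\tau$ from $\sigma$ by Lemma~\ref{lem:twin}. Averaging over the draws in Step 1, set
$w_i=(2n/h)\,\E[\sum_{k}\Ind{a_k=i}\tau_k(\zeta)\mid X]$ for $i\in\gC$.
\ENSURE The intervals \eqref{eq:PI} for $j\in\hS$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:twin}
For every covariate-based rule, the weights of Algorithm~\ref{alg:twin} lie in $[0,1]$. For every countable, uniformly bounded class $\gF$ of measurable functions and every convex nondecreasing $\Phi$,
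\begin{equation}\label{eq:sym}
\E\,\Phi\Big[\sup_{f\in\gF}\Big\{\frac1m\sum_{j\in\hS}f(Z_j)-\frac1n\sum_{i\in\gC}w_if(Z_i)\Big\}\Big]
\le\E\,\Phi\Big\{\frac2h\sup_{f\in\gF}\sum_{k=1}^h\eta_kf(Z_k)\Big\},
\end{equation}
where the $\eta_k$ are independent uniform signs, independent of $Z$. In particular, \eqref{eq:goal} holds with probability at least $1-\delta$ for
\[
\varepsilon=\frac{m}{\hK}\Big\{\frac{8\log(4/\delta)}{h}\Big\}^{1/2}.
\]
\end{theorem}

The right-hand side of \eqref{eq:sym} is the usual bound for comparing two samples of size $h$, and it does not involve the rule. When a fixed fraction of the test units is selected, the margin is of order $h^{-1/2}$, as it would be without selection.

\begin{remark}
Theorem~\ref{thm:twin} is consistent with the impossibility result of \citet{barber2021}, because the weights are tailored to the rule. The class of sets that the rule can output may be arbitrarily rich. What matters is that the map from covariates to selections is fixed before the data are drawn.
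\end{remark}

\section{$\FCP$ control for general selection procedures}\label{sec:general}

\subsection{Optimal rate for all selection sizes}

The margin in Theorem~\ref{thm:twin} grows like $m/\hK$, which is wasteful for short lists. A fixed threshold would give an error of order $\{m/(h\hK)\}^{1/2}$. A different choice of $\tau$ in Step 3 comes close to this for every rule. Define
\[
\rho(K)=\Big\{\frac{m\log(2em/K)}{hK}\Big\}^{1/2}.
\]

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. For every covariate-based rule and every $p\ge2$, there are nonnegative weights, depending on the data only through $X$, such that
\[
\Big[\E\Big\{\frac{\sup_t|F(t)-\hat F(t)|}{\rho(\hK)}\Big\}^p\Big]^{1/p}\le Cp^{1/2}.
\]
With $p=\max\{2,\log(1/\delta)\}$ and $\varepsilon=eCp^{1/2}\rho(\hK)$, the conclusion \eqref{eq:goal} holds with probability at least $1-\delta$.
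\end{theorem}

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ with the following property. For all $n\le m$ and $1\le K\le m$, there is a covariate-based rule that selects exactly $K$ units, for which every estimator $\tilde F$ based on the observed data satisfies
\[
\sup_P\E_P|\tilde F-F(1/2)|\ge c\min\{1,\rho(K)\}.
\]
Here $\hat\mu\equiv0$, and the supremum is over independent and identically distributed data with $Y\in\{0,1\}$.
\end{theorem}

For $n\le m$, the realized $\FCP$ can therefore be estimated consistently after every rule of size $K$ if and only if $nK/m$ grows faster than $\log(2em/K)$. The logarithm arises because a rule can seek out the regions that the calibration sample happened to miss.

\subsection{A polynomial-time algorithm}

The preceding weights use exponentially many evaluations of the rule. Algorithm~\ref{alg:poly} uses $O(N^2\log N)$ evaluations, each followed by standard operations on $N\times N$ matrices. It rehearses the selection on random splits and accumulates the directions in which its past errors were large. Later weights are chosen to balance those directions. Put
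\[
\lambda=32(N/n)\log N,\qquad \beta=(8\lambda N)^{-1},\qquad L=\lceil8N^2\log N\rceil.
\]

\begin{algorithm}[ht]
\caption{Twin calibration in polynomial time}\label{alg:poly}
\begin{algorithmic}
\REQUIRE Calibration data, test covariates, rule $\bS$, level $\alpha$, margin $\varepsilon$.
\STATE Draw $T$ uniformly from $\{1,\ldots,L\}$, set $M=0\in\sR^{N\times N}$, and run Steps 1--3 for $l=1,\ldots,T$.
\STATE STEP 1 (Selection). If $l<T$, put the $N$ units in a uniformly random order; if $l=T$, use the actual order. Let $A$ be the set of the first $n$ units, and let $S$ be the set of units that $\bS$ selects in this order. Put $v_j=|S|^{-1/2}$ for $j\in S$ and $v_j=0$ otherwise.
\STATE STEP 2 (Balancing). Set $W=e^{\beta M}/\tr(e^{\beta M})$ and $\Sigma=W+I/N$. Let $r$ minimize $r^\top\Sigma r$ subject to $r_j=v_j$ for $j\notin A$. If $r^\top\Sigma r>\lambda\sum_j\Sigma_{jj}v_j^2$, reset $r=v$.
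\STATE STEP 3 (Updating). Add $rr^\top-2\lambda\diag(v_j^2)$ to $M$.
\ENSURE The intervals \eqref{eq:PI} with $w_i=-(n/m)\hK^{1/2}r_i$ for $i\in\gC$, using the last $r$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
For every covariate-based rule, the weights of Algorithm~\ref{alg:poly} satisfy
\[
\sup_t\E\big[\hK\{F(t)-\hat F(t)\}^2\big]\le5\lambda,\qquad
\E\big[\hK\sup_t\{F(t)-\hat F(t)\}^2\big]\le5\lambda\log_2^2(2N).
\]
Hence \eqref{eq:goal} holds with probability at least $1-\delta$ for $\varepsilon=\log_2(2N)\{5\lambda/(\delta\hK)\}^{1/2}$.
\end{theorem}

These weights can be negative, which does not affect \eqref{eq:goal}. Since $N/n\le2m/h$, for fixed $\delta$ the margin is at most a constant times $\rho(\hK)\log^{3/2}N$.

\subsection{$\FCP$ control for calibration-assisted selection}

Many procedures use the calibration labels only to tune a covariate-based rule. A union bound over the candidate rules gives the following.

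\begin{proposition}\label{prop:family}
Let $\{\bS_\theta:\theta\in\Theta\}$ be a finite family of covariate-based rules, and let $\hS=\bS_{\hat\theta}(X)$, where $\hat\theta$ is an arbitrary function of the data. Use the weights and margin of Theorem~\ref{thm:twin} or Theorem~\ref{thm:upper} for the rule $\bS_{\hat\theta}$, with $\delta$ replaced by $\delta/|\Theta|$. Then \eqref{eq:goal} holds with probability at least $1-\delta$.
\end{proposition}

The ranking-based rules of \citet{bao2024}, including the Benjamini--Hochberg selection of \citet{jin2023}, correspond to $\Theta=\{0,\ldots,m\}$. The proposition needs neither a stability nor a density condition. It still applies if the top-ranked units are then passed to an arbitrary covariate-based optimization program.

Some restriction on the use of labels is necessary, even for $\FCR$ control.

\begin{theorem}\label{thm:labels}
Let $\hat\mu\equiv0$, let $\bar G$ be the survival function of a continuous law $G$ on $(0,\infty)$, and fix $n,m\ge1$ and $\gamma,\nu\in(0,1)$. There are a law $P_0$ and a rule, symmetric in the labeled calibration units, with the following properties.
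\begin{itemize}
\item[(i)] Under $P_0$, the label $Y\sim G$ is independent of the covariate, and each test unit is selected with probability in $[\gamma-\nu,\gamma]$.
\item[(ii)] Any method that reports intervals $[-\hat q_j,\hat q_j]$ after this rule, and has $\FCR\le\alpha$ for all independent and identically distributed data, satisfies
\[
\E_{P_0}\Big[\frac1{\max(\hK,1)}\sum_{j\in\hS}\min\{\bar G(\hat q_j),\gamma\}\Big]\le(\alpha+\nu)\gamma.
\]
\end{itemize}
\end{theorem}

Under $P_0$ the selection is independent of the test labels, so unadjusted conformal intervals already have $\FCR\le\alpha$. The quantity $\bar G(\hat q_j)$ is the true miscoverage probability of the $j$th interval. A valid method must nevertheless push it, after truncation at $\gamma$, down to about $\alpha\gamma$ on average. This is the Benjamini--Yekutieli level.

\section{Discussion}

We close with three remarks. Firstly, none of the weights depends on the residuals, so the results apply to any fixed nonconformity score. Taking the indicator of a null outcome as the score gives confidence bounds for the false discovery proportion of an arbitrary covariate-based selection. Inequality \eqref{eq:sym} also covers richer classes, such as miscoverage within subgroups of the selected set. Secondly, this paper is theoretical and contains no numerical study. The constants in Theorems~\ref{thm:upper} and~\ref{thm:poly} are large, and we do not know whether the sub-Gaussian dependence on $\delta$ can be attained in polynomial time. Thirdly, our lower bound concerns $n\le m$. When $n$ is much larger than $m$, the logarithm in $\rho$ may be removable.

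\begin{thebibliography}{99}
\small
\bibitem[Arora and Kale(2016)]{arora2016} Arora, S. and Kale, S. (2016). A combinatorial, primal-dual approach to semidefinite programs. \emph{J. ACM} 63, article 12.
\bibitem[Bach(2013)]{bach2013} Bach, F. (2013). Sharp analysis of low-rank kernel matrix approximations. \emph{COLT}.
\bibitem[Bao et~al.(2024)]{bao2024} Bao, Y., Huo, Y., Ren, H. and Zou, C. (2024). Selective conformal inference with false coverage-statement rate control. \emph{Biometrika} 111, 727--742. arXiv:2301.00584.
\bibitem[Barber et~al.(2021)]{barber2021} Barber, R. F., Cand\`es, E. J., Ramdas, A. and Tibshirani, R. J. (2021). The limits of distribution-free conditional predictive inference. \emph{Inf. Inference} 10, 455--482.
\bibitem[Benjamini and Yekutieli(2005)]{benjamini2005} Benjamini, Y. and Yekutieli, D. (2005). False discovery rate-adjusted multiple confidence intervals for selected parameters. \emph{J. Amer. Statist. Assoc.} 100, 71--81.
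\bibitem[Bollob\'as and Radcliffe(1995)]{bollobas1995} Bollob\'as, B. and Radcliffe, A. J. (1995). Defect Sauer results. \emph{J. Combin. Theory A} 72, 189--208.
\bibitem[Brown-Cohen(2021)]{browncohen2021} Brown-Cohen, J. (2021). Faster algorithms and constant lower bounds for the worst-case expected error. arXiv:2112.13832.
\bibitem[Chen et~al.(2020)]{chen2020} Chen, J. Y., Valiant, G. and Valiant, P. (2020). Worst-case analysis for randomly collected data. \emph{NeurIPS}. arXiv:1911.03605.
\bibitem[Feldman et~al.(2026)]{feldman2026} Feldman, V., Kale, S., Raman, V., Talwar, K. and Tewari, A. (2026). A unified framework for probability estimation of data-dependent events. arXiv:2610.41244.
\bibitem[Gazin et~al.(2024)]{gazin2024} Gazin, U., Blanchard, G. and Roquain, E. (2024). Transductive conformal inference with adaptive scores. \emph{AISTATS}.
\bibitem[Gazin et~al.(2025)]{gazin2025} Gazin, U., Heller, R., Marandon, A. and Roquain, E. (2025). Selecting informative conformal prediction sets with false coverage rate control. \emph{J. R. Statist. Soc. B}. arXiv:2403.12295.
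\bibitem[Gibbs et~al.(2025)]{gibbs2025} Gibbs, I., Cherian, J. J. and Cand\`es, E. J. (2025). Conformal prediction with conditional guarantees. \emph{J. R. Statist. Soc. B}.
\bibitem[Jin and Cand\`es(2023)]{jin2023} Jin, Y. and Cand\`es, E. J. (2023). Selection by prediction with conformal p-values. \emph{J. Mach. Learn. Res.} 24. arXiv:2210.01408.
\bibitem[Jin and Ren(2025)]{jin2025} Jin, Y. and Ren, Z. (2025). Confidence on the focal: conformal prediction with selection-conditional coverage. \emph{J. R. Statist. Soc. B}. arXiv:2403.03868.
\bibitem[Kaas and Buhrman(1980)]{kaas1980} Kaas, R. and Buhrman, J. M. (1980). Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica} 34, 13--18.
\bibitem[Ledoux and Talagrand(1991)]{ledoux1991} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem[Lee et~al.(2024)]{lee2024} Lee, Y., Tchetgen Tchetgen, E. and Dobriban, E. (2024). Batch predictive inference. arXiv:2409.13990.
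\bibitem[Lei et~al.(2018)]{lei2018} Lei, J., G'Sell, M., Rinaldo, A., Tibshirani, R. J. and Wasserman, L. (2018). Distribution-free predictive inference for regression. \emph{J. Amer. Statist. Assoc.} 113, 1094--1111.
\bibitem[Mendelson and Vershynin(2003)]{mendelson2003} Mendelson, S. and Vershynin, R. (2003). Entropy and the combinatorial dimension. \emph{Invent. Math.} 152, 37--55.
\bibitem[Rudelson and Vershynin(2006)]{rudelson2006} Rudelson, M. and Vershynin, R. (2006). Combinatorics of random processes and sections of convex bodies. \emph{Ann. of Math.} 164, 603--648.
\bibitem[Shamir(1979)]{shamir1979} Shamir, A. (1979). How to share a secret. \emph{Commun. ACM} 22, 612--613.
\bibitem[Sion(1958)]{sion1958} Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.
\bibitem[Song et~al.(2026)]{song2026} Song, Z., Jin, Y. and Cand\`es, E. J. (2026). Everywhere valid bounds on false discovery proportions in conformal inference. arXiv:2605.20726.
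\bibitem[Tropp(2012)]{tropp2012} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.
\bibitem[Vovk et~al.(2005)]{vovk2005} Vovk, V., Gammerman, A. and Shafer, G. (2005). \emph{Algorithmic Learning in a Random World}. Springer.
\bibitem[Zheng and Jin(2026)]{zheng2026} Zheng, M. and Jin, Y. (2026). Online selective conformal prediction with asymmetric rules: a permutation test approach. arXiv:2602.10018.
\end{thebibliography}

\newpage
\appendix
\begin{center}\Large\bf Supplementary Material\end{center}

\section{Preliminaries}

\subsection{Notations}

We write $[h]=\{1,\ldots,h\}$, $e_k$ for the $k$th unit vector, and $|\sigma|$ for the number of ones in a binary vector $\sigma$. The letters $c$ and $C$ denote positive universal constants. For $\omega\in\{0,1\}^h$, let $\gT(\omega)$ be the cone of vectors $\tau\ge0$ with $\tau_k=0$ whenever $\omega_k=1$. Put $f_t(x,y)=\Ind{|y-\hat\mu(x)|>t}$ and
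\[
\Delta(f)=\frac1m\sum_{j\in\hS}f(Z_j)-\frac1n\sum_{i\in\gC}w_if(Z_i),
\]
so that $F(t)-\hat F(t)=(m/\hK)\Delta(f_t)$. Finally, let $\phi(x)=\{x\log(eh/x)\}^{1/2}$ with $\phi(0)=0$. The function $\phi^2$ is concave on $[0,h]$.

\subsection{Auxiliary lemmas}

We use three standard facts.
\begin{itemize}
\item[(F1)] Let $\xi_0=0,\xi_1,\ldots,\xi_d$ be a simple random walk. By reflection, $\max_l\xi_l$ is stochastically dominated by $|\xi_d|$. Hence $\E\exp(s\max_l\xi_l)\le2e^{s^2d/2}$ for $s\ge0$. Khintchine's inequality then also gives $(\E\max_l|\xi_l|^p)^{1/p}\le2(pd)^{1/2}$ for $p\ge2$.
\item[(F2)] If a continuous function is convex in one argument on a convex set, and concave in the other on a compact convex set, then its infimum and supremum can be interchanged \citep{sion1958}.
\item[(F3)] Let $Q_s$ be independent $N\times N$ random matrices with $0\preceq Q_s\preceq bI$ and $\sum_s\E Q_s=\mu I$. Then $\sum_sQ_s\succeq(\mu/2)I$ with probability at least $1-Ne^{-\mu/(8b)}$ \citep[Theorem~1.1]{tropp2012}.
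\end{itemize}

In the notation of Algorithm~\ref{alg:twin}, let $\tilde Z=Z^\zeta$, $V_k=\tilde Z_{a_k}$ and $f(V)=(f(V_k))_{k\in[h]}$.

\begin{lemma}\label{lem:reduce}
In Step 3 of Algorithm~\ref{alg:twin}, let the map $\tau$ be any fixed function of the map $\sigma$ such that $\tau(\omega)\in\gT(\omega)$ for all $\omega$. Then $\zeta$ is independent of $(\sigma,\tau,V)$, the vector $V$ has the law of $(Z_1,\ldots,Z_h)$, and
\begin{equation}\label{eq:reduce}
\Delta(f)=\frac2h\,\E\big\{\ip{\sigma(\zeta)-\tau(\zeta)}{f(V)}\mid Z\big\},\qquad
\E\{|\sigma(\zeta)|\mid Z\}=\frac{h\hK}{2m}.
\end{equation}
\end{lemma}

\begin{proof}
Given $(a,b,\zeta)$, the vector $\tilde Z$ is a fixed permutation of $Z$, so it has the law of $Z$. Thus $\tilde Z$ is independent of $(a,b,\zeta)$. The first two claims follow, since $\sigma$, $\tau$ and $V$ are functions of $(\tilde Z,a,b)$.

We have $\tilde X^\zeta=X$. Moreover, $V_k=Z_{b_k}$ if $\zeta_k=1$, and $V_k=Z_{a_k}$ if $\zeta_k=0$. Therefore
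\[
\ip{\sigma(\zeta)-\tau(\zeta)}{f(V)}=\sum_k\zeta_k\Ind{b_k\in\hS}f(Z_{b_k})-\sum_k\tau_k(\zeta)f(Z_{a_k}).
\]
Average over $(a,b,\zeta)$ with $Z$ fixed. Each test index equals some $b_k$ with $\zeta_k=1$ with probability $h/(2m)$. So the first sum averages to $h(2m)^{-1}\sum_{j\in\hS}f(Z_j)$, and $f\equiv1$ gives the formula for $|\sigma(\zeta)|$. The second sum averages to $h(2n)^{-1}\sum_iw_if(Z_i)$ by the definition of $w_i$.
\end{proof}

\section{Proof of the results in Section~\ref{sec:twin}}

\subsection{Proof of Lemma~\ref{lem:twin}}

\begin{proof}
We construct bijections $x^{(0)},\ldots,x^{(h)}$ of $\{0,1\}^h$ such that $x^{(k)}(\omega)$ agrees with $\omega-\sigma(\omega)+\tau(\omega)$ in the first $k$ coordinates and with $\omega$ in the others. Let $x^{(0)}$ be the identity.

Given $x^{(k-1)}$, pair $\omega$ with $\omega'$ when their images under $x^{(k-1)}$ differ in coordinate $k$ only. Since $x^{(k-1)}$ is a bijection, this is a perfect matching. The $k$th coordinates of the two images are $\omega_k$ and $\omega'_k$, so we may name the pair so that $\omega_k=1$ and $\omega'_k=0$. Set
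\[
\tau_k(\omega)=0,\qquad\tau_k(\omega')=\sigma_k(\omega).
\]
Define $x^{(k)}$ by exchanging the two images if $\sigma_k(\omega)=1$ and keeping them otherwise. This is again a bijection, and only coordinate $k$ has changed. That coordinate now equals $1-\sigma_k(\omega)$ at $\omega$ and $\tau_k(\omega')$ at $\omega'$. As $\sigma_k(\omega')=0$, both values are as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twin}}

\begin{proof}
We have $0\le\tau_k(\zeta)\le1-\zeta_k$. A calibration index equals some $a_k$ with $\zeta_k=0$ with probability $h/(2n)$, so $w_i\in[0,1]$.

Let $x$ be the bijection of Lemma~\ref{lem:twin}, and put $\eta=2\zeta-1$ and $\eta'=1-2x(\zeta)$. Then $\sigma(\zeta)-\tau(\zeta)=(\eta+\eta')/2$. Given $(\sigma,\tau,V)$, the vector $\zeta$ is uniform by Lemma~\ref{lem:reduce}, and hence so is $x(\zeta)$. Thus each of $\eta$ and $\eta'$ is a uniform sign vector independent of $V$. By \eqref{eq:reduce},
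\[
\sup_f\Delta(f)\le\E\Big[\frac12\Big\{\frac2h\sup_f\ip{\eta}{f(V)}+\frac2h\sup_f\ip{\eta'}{f(V)}\Big\}\,\Big|\,Z\Big].
\]
Applying $\Phi$ and Jensen's inequality proves \eqref{eq:sym}.

Now take $\gF=\{f_t:t\in\mathbb{Q}\}$, which suffices by right continuity. After the units are sorted by decreasing residual, each $\sum_k\eta_kf_t(Z_k)$ is a partial sum of a simple random walk. With $\Phi(u)=e^{su}$, (F1) gives
\[
\sP\{\sup_t\Delta(f_t)>u\}\le2\exp(-su+2s^2/h).
\]
The choice $s=hu/4$ yields $2\exp(-hu^2/8)$. The class $\{-f_t\}$ is handled in the same way. Taking $u=\{8\log(4/\delta)/h\}^{1/2}$ shows that $\sup_t|F(t)-\hat F(t)|\le\varepsilon$ with probability at least $1-\delta$.
\end{proof}

\section{Proof of the results in Section~\ref{sec:general}}

\subsection{Proof of Theorem~\ref{thm:upper}}

The main step is the following lemma, which is proved in Section~\ref{app:sparse}. Here $\omega$ is uniform on $\{0,1\}^h$.

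\begin{lemma}\label{lem:sparse}
Let $s\ge1$, and let $\|\cdot\|$ be a norm on $\sR^h$ with $\|e_k\|\le1$ for all $k$ and
\[
\E\Big\|\sum_{k\in D}\eta_ke_k\Big\|\le s|D|^{1/2}\quad\text{for all }D\subseteq[h].
\]
Then there is a nonnegative integer-valued function $\ell_0(\omega)$, with $\sP\{\ell_0(\omega)=\ell\}\le\ell e^{-\ell/32}$ for all $\ell\ge1$, such that for every $\omega$ and every binary $\sigma\le\omega$,
\[
\inf_{\tau\in\gT(\omega)}\|\sigma-\tau\|\le\{\ell_0(\omega)^{1/2}+2^{12}s\}\,\phi(|\sigma|).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a map $\sigma$ with $\sigma(\omega)\le\omega$. When $\sigma(\omega)=0$, we take $\tau(\omega)=0$ and read the ratios below as zero. For a permutation $\pi$ of $[h]$ and a probability measure $\mu$ on such permutations, define the norms
\[
\|r\|_\pi=\max_{l\le h}\Big|\sum_{k\le l}r_{\pi(k)}\Big|,\qquad
\|r\|_\mu=\Big\{\sum_\pi\mu(\pi)\|r\|_\pi^p\Big\}^{1/p}.
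\]
We have $\|e_k\|_\mu=1$. By Jensen's inequality and (F1), Lemma~\ref{lem:sparse} applies to $\|\cdot\|_\mu$ with $s=2p^{1/2}$. The tail bound on $\ell_0$ gives $(\E\ell_0^{p/2})^{1/p}\le Cp^{1/2}$. Hence, for every $\mu$,
\[
\inf_\tau\E\Big\{\frac{\|\sigma(\omega)-\tau(\omega)\|_\mu}{\phi(|\sigma(\omega)|)}\Big\}^p\le(Cp^{1/2})^p,
\]
where the infimum is over maps with $\tau(\omega)\in\gT(\omega)$. The expectation is convex in $\tau$ and linear in $\mu$. By (F2), after enlarging $C$, a single map $\tau$ satisfies
\begin{equation}\label{eq:minimax}
\max_\pi\E\Big\{\frac{\|\sigma(\omega)-\tau(\omega)\|_\pi}{\phi(|\sigma(\omega)|)}\Big\}^p\le(Cp^{1/2})^p.
\end{equation}
Fix such a $\tau$ for each of the finitely many maps $\sigma$, and use it in Step 3 of Algorithm~\ref{alg:twin}. The resulting weights are nonnegative.

Let $\pi$ sort $V_1,\ldots,V_h$ by decreasing residual, with ties broken by index, and put
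\[
\Gamma=\|\sigma(\zeta)-\tau(\zeta)\|_\pi/\phi(|\sigma(\zeta)|).
\]
Since $\zeta$ is independent of $(\sigma,\tau,\pi)$, \eqref{eq:minimax} gives $\E\Gamma^p\le(Cp^{1/2})^p$. Each $f_t(V)$ is the indicator of an initial segment of $\pi$. By \eqref{eq:reduce}, the Cauchy--Schwarz inequality and the concavity of $\phi^2$,
\begin{align*}
\sup_t|F(t)-\hat F(t)|&\le\frac{2m}{h\hK}\,\E\{\phi(|\sigma(\zeta)|)\Gamma\mid Z\}\\
&\le\frac{2m}{h\hK}\,\phi\Big(\frac{h\hK}{2m}\Big)\{\E(\Gamma^2\mid Z)\}^{1/2}
=2^{1/2}\rho(\hK)\{\E(\Gamma^2\mid Z)\}^{1/2}.
\end{align*}
As $p\ge2$, Jensen's inequality gives the moment bound. Markov's inequality gives the last claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

\begin{proof}
\textbf{Duality.} Let $\gY$ be the unit ball of the dual norm. It is contained in $[-1,1]^h$. Let $\gY(\omega)$ be the set of $y\in\gY$ with $y_k\le0$ whenever $\omega_k=0$. By (F2),
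\begin{equation}\label{eq:dual}
\inf_{\tau\in\gT(\omega)}\|\sigma-\tau\|=\sup_{y\in\gY}\inf_{\tau\in\gT(\omega)}\ip{\sigma-\tau}{y}=\sup_{y\in\gY(\omega)}\ip{\sigma}{y}.
\end{equation}
Write $\ell_y(u)=|\{k:y_k>u\}|$. For $u\in\{1/2,1/4,\ldots\}$ and $\ell\in[h]$, call $(u,\ell)$ \emph{heavy} if
\[
\ell u^2>2^{18}s^2\log(eh/\ell).
\]
Let $E(u,\ell)$ be the set of $\omega$ for which some $y\in\gY(\omega)$ has $\ell_y(u)=\ell$ and $\ell_y(u/2)\le4\ell$. We claim that
\begin{equation}\label{eq:heavy}
\sP\{E(u,\ell)\}\le e^{-\ell/32}\quad\text{for every heavy pair }(u,\ell).
\end{equation}

\textbf{A lower bound on the number of shattered sets.} Fix a heavy pair and write $E=E(u,\ell)$. For each $\omega\in E$ choose a witness $y$, and put $B_\omega=\{k:y_k>u\}$ and $B'_\omega=\{k:y_k>u/2\}$. Then $B_\omega\subseteq B'_\omega\subseteq\{k:\omega_k=1\}$, with $|B_\omega|=\ell$ and $|B'_\omega|\le4\ell$.

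Say that $\Omega\subseteq E$ \emph{shatters} $D\subseteq[h]$ if, for every $D_+\subseteq D$, some $\omega\in\Omega$ has $D_+\subseteq B_\omega$ and $(D\setminus D_+)\cap B'_\omega=\emptyset$. Let $\sh(\Omega)$ be the number of sets shattered by $\Omega$. We show by induction on $|\Omega|$ that
\begin{equation}\label{eq:pajor}
\sh(\Omega)\ge\{e^{\ell/16}\sP(\Omega)\}^{1/32}.
\end{equation}
This is clear if $\sP(\Omega)\le e^{-\ell/16}$, because a nonempty $\Omega$ shatters the empty set.

Otherwise, let $q_k$, $p_k$ and $p'_k$ be the fractions of $\omega\in\Omega$ with $\omega_k=1$, with $k\in B_\omega$, and with $k\in B'_\omega$. Then $p_k\le p'_k\le q_k$. Subadditivity of entropy and Pinsker's inequality give
\[
2\sum_k(q_k-1/2)^2\le\log\{1/\sP(\Omega)\}<\ell/16.
\]
Hence $J=\{k:p'_k>3/4\}$ has at most $\ell/2$ elements. It follows that $\sum_{k\notin J}p_k\ge\ell/2$, while $\sum_kp'_k\le4\ell$. So some $k\notin J$ has $p_k>0$ and $p_k\ge p'_k/8$.

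For this $k$, the sets $\Omega_1=\{\omega\in\Omega:k\in B_\omega\}$ and $\Omega_0=\{\omega\in\Omega:k\notin B'_\omega\}$ are disjoint and nonempty, so both are smaller than $\Omega$. Neither shatters a set containing $k$. A set $D$ shattered by either is shattered by $\Omega$. If both shatter $D$, then $\Omega$ also shatters $D\cup\{k\}$. Therefore
\[
\sh(\Omega)\ge\sh(\Omega_1)+\sh(\Omega_0)\ge\{e^{\ell/16}\sP(\Omega)\}^{1/32}\{p_k^{1/32}+(1-p'_k)^{1/32}\}.
\]
Here $p_k^{1/32}\ge p_k\ge p'_k/8$. Since $p'_k\le3/4$, we also have $(1-p'_k)^{1/32}\ge1+\log(1-p'_k)/32\ge1-p'_k/8$. This proves \eqref{eq:pajor}.

\textbf{An upper bound on the number of shattered sets.} Suppose that $E$ shatters $D$. For each sign vector $\eta$ on $D$, some $y\in\gY$ has $y_k>u$ where $\eta_k=1$ and $y_k\le u/2$ where $\eta_k=-1$. Thus
\[
\Big\|\sum_{k\in D}\eta_ke_k\Big\|\ge\sum_{k\in D}\eta_ky_k\ge\sum_{k\in D}\Big(\frac{3u}{4}\eta_k+\frac u4\Big).
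\]
Taking expectations gives $|D|\le16s^2/u^2$. Put $\Lambda=\log(eh/\ell)\ge1$ and $d=2^{-14}\ell/\Lambda$. Heaviness implies $|D|<d$, so $\sh(E)\le\sum_{i\le d}\binom hi\le(eh/d)^d$. Hence
\[
\log\sh(E)\le\frac{2^{-14}\ell}{\Lambda}(\Lambda+\log\Lambda+14\log2)\le\frac{\ell}{1024}
\]
when $E$ is nonempty. With \eqref{eq:pajor}, this yields $\sP(E)\le e^{-\ell/16}e^{\ell/32}$, which is \eqref{eq:heavy}.

\textbf{Conclusion.} Let $\ell_0(\omega)$ be the largest $\ell$ such that $\omega\in E(u,\ell)$ for some heavy pair $(u,\ell)$, or zero if there is none. A heavy pair has $u>\ell^{-1/2}$, which leaves at most $\ell$ values of $u$. So \eqref{eq:heavy} gives the stated bound on the law of $\ell_0$.

Fix $y\in\gY(\omega)$, and suppose that $(u,\ell_y(u))$ is heavy. Halve $u$ repeatedly as long as $\ell_y(u/2)>4\ell_y(u)$. Each halving increases both $\ell_y(u)$ and $u^2\ell_y(u)$, so the pair stays heavy. The process stops because $\ell_y\le h$, and at that point $\omega\in E(u,\ell_y(u))$. Consequently, $(u,\ell_y(u))$ can be heavy only if $\ell_y(u)\le\ell_0(\omega)$.

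Let $y_{(\ell)}$ be the $\ell$th largest coordinate of $y$. If $\ell>\ell_0(\omega)$ and $y_{(\ell)}>0$, choose a dyadic $u$ with $u<y_{(\ell)}\le2u$. Then $\ell_y(u)\ge\ell>\ell_0(\omega)$, so $(u,\ell_y(u))$ is not heavy. As $x^{-1}\log(eh/x)$ decreases on $[1,h]$,
\[
y_{(\ell)}\le2^{10}s\{\ell^{-1}\log(eh/\ell)\}^{1/2}.
\]
For $k=|\sigma|\ge1$, the Cauchy--Schwarz inequality and comparison with integrals give
\[
\Big[\sum_{\ell\le k}\Big\{\frac{\log(eh/\ell)}{\ell}\Big\}^{1/2}\Big]^2
\le2k^{1/2}\{2k^{1/2}\log(eh/k)+4k^{1/2}\}\le12\phi(k)^2.
\]
Using $y_{(\ell)}\le1$ for $\ell\le\ell_0$, we obtain $\ip{\sigma}{y}\le\min(\ell_0,k)+2^{12}s\phi(k)$. Finally, $\min(\ell_0,k)\le\ell_0^{1/2}\phi(k)$, and \eqref{eq:dual} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let each covariate be uniform on $M$ cells, and let the label of a unit in cell $x$ be $\xi_x$. Given $\xi\in\{0,1\}^M$, the data are independent and identically distributed. We bound the Bayes risk when $\xi$ is uniform.

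Call a cell \emph{empty} if it contains no calibration unit, and let $k_x$ be the number of selected units in cell $x$. Given the observed data, $F(1/2)$ is a constant plus the symmetric variable $\sum_{x\text{ empty}}(k_x/K)(\xi_x-1/2)$. Its conditional median minimizes the absolute error. Suppose that at most $J$ empty cells contain selected units. By the Khintchine and Cauchy--Schwarz inequalities, the conditional risk of any estimator is at least
\begin{equation}\label{eq:bayes}
\frac cK\Big(\sum_{x\text{ empty}}k_x^2\Big)^{1/2}\ge\frac{c}{J^{1/2}}\sum_{x\text{ empty}}\frac{k_x}{K}.
\end{equation}

If $K>m/16$, take $M=J=2n$ and select the first $K$ test units. At least half of the cells are empty, so the risk is at least $cn^{-1/2}$. This suffices, since $\rho(K)^2\le16\log(32e)/n$.

If $K\le m/16$, take
\[
M=\max\Big\{\Big\lceil\frac{n\log4}{\log\{m/(4K)\}}\Big\rceil,\Big\lceil\frac mK\Big\rceil\Big\},\qquad
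J=\Big\lceil\frac{KM}{m}\Big\rceil\le\frac{2KM}{m}.
\]
The rule selects $K$ test units from the first $J$ empty cells when this is possible, and the first $K$ test units otherwise. The number of empty cells has mean
\[
\mu=M(1-1/M)^n\ge M4^{-n/M}\ge4KM/m\ge\max(2J,4).
\]
Its variance is at most $\mu$, because the indicators of emptiness are negatively correlated. By Cantelli's inequality, there are at least $J$ empty cells with probability at least $1-4/(4+\mu)\ge1/2$.

Given such calibration covariates, the number of test units in the first $J$ empty cells is binomial with mean $mJ/M\ge K$. A binomial median is at least the integer part of the mean \citep{kaas1980}, so this number is at least $K$ with probability at least $1/2$. By \eqref{eq:bayes}, the risk is at least $cJ^{-1/2}$. Finally,
\[
J\le3+\frac{3nK}{m\log\{m/(4K)\}}\le C\max\{1,\rho(K)^{-2}\}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

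\begin{lemma}\label{lem:column}
Let $\Sigma$ be a positive definite $N\times N$ matrix, and let $A$ be a uniform $n$-subset of $[N]$. With probability at least $1-1/N$, simultaneously for all $v\in\sR^N$,
\[
\min\{r^\top\Sigma r:r_j=v_j\text{ for }j\notin A\}\le\lambda\sum_j\Sigma_{jj}v_j^2.
\]
\end{lemma}

\begin{proof}
Write $\Sigma_{jk}=d_jd_k\ip{u_j}{u_k}$ with unit vectors $u_j\in\sR^N$ and $d_j=\Sigma_{jj}^{1/2}$, and put $H=\sum_ju_ju_j^\top$. The minimum is the squared distance from $\sum_jd_jv_ju_j$ to the span of $\{u_i:i\in A\}$. It therefore equals $(\sum_jd_jv_j\ip{x}{u_j})^2$ for some unit vector $x$ orthogonal to that span. By the Cauchy--Schwarz inequality, it suffices to show that $x^\top Hx\le\lambda$ for all such $x$. This is trivial if $\lambda\ge N$, so assume $\lambda<N$.

Couple $A$ so that it contains $n$ independent uniform indices $i_1,\ldots,i_n$. Put $B=(H+\lambda I)^{-1/2}$ and
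\[
Q_s=B\{u_{i_s}u_{i_s}^\top+(\lambda/N)I\}B.
\]
Then $\E Q_s=I/N$ and $0\preceq Q_s\preceq(2/\lambda)I$. By (F3), $\sum_sQ_s\succeq n(2N)^{-1}I$ with probability at least $1-Ne^{-n\lambda/(16N)}=1-1/N$. Evaluating both quadratic forms at $B^{-1}x$ gives $n\lambda/N\ge n(2N)^{-1}(x^\top Hx+\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\textbf{Reduction to simulated rounds.} List the units in an independent uniformly random order, and call the list $\tilde Z$. By exchangeability, $\tilde Z$ is independent of that order. The algorithm commutes with renumbering the units, so we may index its vectors by this list. Given $\tilde Z$, the actual order and the simulated orders are then independent uniform permutations.

Hence the final $r$ has the conditional law of $r^{(T)}$, where $r^{(1)},\ldots,r^{(L)}$ come from a run with $L$ simulated rounds and $T$ is independent and uniform. We analyse that run, conditionally on $\tilde Z$.

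\textbf{One round.} Let $G=rr^\top-2\lambda\diag(v_j^2)$ be the increment of $M$. We have $\|v\|_2\le1$ and $W_{jj}\le1$. If $r$ is not reset, then
\[
r^\top Wr+\|r\|_2^2/N\le\lambda\sum_jW_{jj}v_j^2+\lambda/N,
\]
and in particular $\|r\|_2^2\le2\lambda N$. If $r$ is reset, then $r^\top Wr\le\|r\|_2^2\le1$. The matrix $W$ depends only on earlier rounds, so by Lemma~\ref{lem:column} a reset has probability at most $1/N$.

In both cases $\|\beta G\|_{\mathrm{op}}\le1/4$, and
\[
\beta G^2\preceq2\beta\|r\|_2^2\,rr^\top+8\beta\lambda^2\diag(v_j^4)\preceq\tfrac12rr^\top+\tfrac12\lambda\diag(v_j^2).
\]
Thus $G+\beta G^2\preceq\frac32\{rr^\top-\lambda\diag(v_j^2)\}$. Since $\lambda\ge3$,
\[
\E\tr\{W(G+\beta G^2)\}\le\frac{3(\lambda+1)}{2N}\le\frac{2\lambda}{N}.
\]

\textbf{Summing over rounds.} The Golden--Thompson inequality states that $\tr e^{P+Q}\le\tr(e^Pe^Q)$ for symmetric $P$ and $Q$. Together with $e^{\beta G}\preceq I+\beta G+\beta^2G^2$, it shows that one round increases $\log\tr e^{\beta M}$ by at most $\beta\tr\{W(G+\beta G^2)\}$. The initial value is $\log N$. After $L$ rounds, the largest eigenvalue of $M/L$ therefore has expectation at most
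\[
\frac{\log N}{\beta L}+\frac{2\lambda}{N}\le\frac{3\lambda}{N}.
\]
The largest eigenvalue is a convex function, so
\begin{equation}\label{eq:loewner}
\E\{r^{(T)}r^{(T)\top}\}\preceq\diag(D_j),\qquad D_j=2\lambda\E\{(v_j^{(T)})^2\}+3\lambda/N,\qquad\sum_jD_j\le5\lambda.
\end{equation}

\textbf{Conclusion.} By the definition of the weights, $\hK^{1/2}\{F(t)-\hat F(t)\}=\sum_jr_jf_t(\tilde Z_j)$. So \eqref{eq:loewner} gives the first bound.

For the second, we use the Rademacher--Menshov argument. Sort the list by decreasing residual, so that each of these sums is over an initial segment. Such a segment is a disjoint union of dyadic blocks of distinct lengths, and there are at most $J=\log_2(2N)$ possible lengths. Hence the squared supremum is at most $J\sum_{\mathcal B}(\sum_{j\in\mathcal B}r_j)^2$, where $\mathcal B$ ranges over the dyadic blocks in $[N]$. By \eqref{eq:loewner}, the blocks of any one length contribute at most $5\lambda$ in expectation. This gives $5\lambda J^2$, and Markov's inequality proves the last claim.
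\end{proof}

\subsection{Proof of Theorem~\ref{thm:labels}}

\begin{proof}
Choose a prime $Q$ so large that $s=\lfloor\gamma Q\rfloor\ge1$, that $1/Q\le\nu/2$, and that $n$ uniform draws from the field $\mathbb F_Q=\{0,\ldots,Q-1\}$ are distinct with probability at least $1-\nu/2$. Let $M\ge1/\nu$ be an integer.

Divide $[0,s/Q)$ into $Ms$ equal intervals and colour them cyclically with $0,\ldots,s-1$. Divide $[s/Q,1]$ into $Q-s$ equal intervals and colour them $s,\ldots,Q-1$. Let $\chi(y)$ be the colour of $\bar G(y)$. If $Y\sim G$, then $\chi(Y)$ is uniform on $\mathbb F_Q$.

The rule selects nothing unless the calibration covariates are distinct. If they are distinct, it finds the polynomial $\hat g$ over $\mathbb F_Q$ of degree less than $n$ with $\hat g(X_i)=\chi(Y_i)$ for all $i\in\gC$. It then selects the test units with $\hat g(X_j)\in\{0,\ldots,s-1\}$.

Under $P_0$, let the covariate be uniform on $\mathbb F_Q$ and independent of $Y\sim G$. Given distinct calibration covariates, $\hat g$ is a uniformly random polynomial of degree less than $n$. So each $\hat g(X_j)$ is uniform, which proves (i).

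For a polynomial $g$ of degree less than $n$, let $P_g$ have the same covariate law, with the label at $x$ drawn from $G$ conditioned on $\chi(Y)=g(x)$. Draw $g$ uniformly. Its values at $n$ distinct points are independent and uniform. On the event that the calibration covariates are distinct, the observed data therefore have the same law under this mixture as under $P_0$. On that event we also have $\hat g=g$.

Under the mixture, given the observed data, a selected unit has $\bar G(Y_j)$ uniform on the $M$ intervals of one colour in $[0,s/Q)$. Each of the $M$ consecutive blocks of length $s/(QM)$ contains exactly one of these intervals. Since $\bar G(Y_j)<\bar G(\hat q_j)$ implies $Y_j>\hat q_j$, the conditional miscoverage probability is at least
\[
\min\{Q\bar G(\hat q_j)/s,1\}-1/M\ge\gamma^{-1}\min\{\bar G(\hat q_j),\gamma\}-\nu.
\]
The $\FCR$ is at most $\alpha$ under every $P_g$, and hence under the mixture. Averaging the last display over the selected units and the observed data proves (ii).
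\end{proof}

\end{document}
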